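\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}
\DeclareMathOperator{\md}{Mod}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Failure of duality for moduli of complementary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
The two families of curves that join opposite sides of a planar quadrilateral have reciprocal moduli. For surfaces of complementary dimensions $k$ and $n-k$ in a bi-Lipschitz cube in $\R^n$, Lohvansuu proved that the corresponding product is at most $1$ and asked whether equality holds. We give a negative answer for all $2\leq k\leq n-2$ and all conjugate exponents. In fact, no positive lower bound exists: both moduli can be arbitrarily small in a smooth cube, even if homology with arbitrary coefficients is allowed. The proof extends to surfaces an estimate of Ntalampekos for translates of curves and combines it with an error-correcting code. We also show that, in smooth cubes, a lower bound depending only on the dimension does hold for real chains counted with multiplicity.
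\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions}
Let $n=k+l$, where $k,l\geq1$, and write the points of $\R^n$ as $(x,y)\in\R^k\times\R^l$. Throughout, $1<p<\infty$ and $1/p+1/q=1$. For $T>0$ we set
\[
Q_0=[-T,T]^n,\quad A_0=\partial[-T,T]^k\times[-T,T]^l,\quad B_0=[-T,T]^k\times\partial[-T,T]^l .
\]
A \textit{cube} is the image $(Q,A,B)$ of $(Q_0,A_0,B_0)$ under a bi-Lipschitz embedding $g\colon Q_0\to\R^n$; the value of $T$ is immaterial. The cube is \textit{smooth} if $g$ extends to a $C^\infty$ diffeomorphism of $\R^n$.

For every abelian group $G$, the singular homology groups $H_k(Q,A;G)$ and $H_l(Q,B;G)$ are isomorphic to $G$. Let $\Gamma(A)$ be the family of compact sets $S\subset Q$ such that the map
\[
H_k(S,S\cap A;G)\to H_k(Q,A;G)
\]
is non-zero for some $G$. It contains the family $\Gamma_\Z(A)$ of images of Lipschitz relative cycles that generate $H_k(Q,A;\Z)$. The families $\Gamma(B)$ and $\Gamma_\Z(B)$ are defined in the same way, with $l$ in place of $k$.

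Following Fuglede \cite{Fug}, we call a Borel function $\rho\geq0$ \textit{admissible} for $\Gamma\subset\Gamma(A)$ if $\int_S\rho\,d\h^k\geq1$ for all $S\in\Gamma$. The modulus $\md_p\Gamma$ is the infimum of $\int\rho^p$ over all admissible $\rho$. For subfamilies of $\Gamma(B)$ we use $\h^l$ instead of $\h^k$.

\subsection{The duality problem}
If $k=l=1$, a cube is a quadrilateral, and the two conformal moduli have product $1$. Gehring \cite{Geh} and Ziemer \cite{Zie} extended this duality to connecting curves and separating hypersurfaces in $\R^n$. Its metric versions are central to Rajala's uniformization theorem \cite{Raj}, and they have been developed further in \cites{} \cite{LR} and \cite{EP}. In all these results one of the two families consists of curves.

For general $k$ and $l$, only one half of the duality is known. After earlier work of Freedman--He \cite{FH}, Lohvansuu \cite{Loh} proved that every cube satisfies
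\begin{equation}\label{eq:upper}
(\md_p\Gamma_\Z(A))^{1/p}\,(\md_q\Gamma_\Z(B))^{1/q}\leq1 ,
\end{equation}
and he raised the question of equality.

\begin{problem}\label{problem}
Does equality hold in \eqref{eq:upper} when $k,l\geq2$? If not, is the product bounded below by a positive constant independent of the cube?
\end{problem}

Kangasniemi--Prywes \cite{KP} introduced a larger modulus, defined through differential forms, and proved an exact duality for it. This generalizes \eqref{eq:upper} to Lipschitz manifolds, but it gives no lower bound for the classical moduli. To our knowledge, both parts of Problem \ref{problem} have remained open.

\subsection{Failure of duality}
Our main result answers both parts in the negative.

\begin{theorem}\label{theorem:main}
Let $k,l\geq2$, $1<p<\infty$, and $\varepsilon>0$. There exists a smooth cube $(Q,A,B)$ in $\R^{k+l}$ such that
\[
\md_p\Gamma(A)<\varepsilon\quad\textrm{and}\quad\md_q\Gamma(B)<\varepsilon .
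\]
\end{theorem}

The conclusion passes to all subfamilies. It therefore covers $\Gamma_\Z(A)$ and $\Gamma_\Z(B)$, non-zero multiples of the generators, and cycles modulo $2$. It also covers integer Lipschitz chains counted with multiplicity, since multiplicities only increase the integral of $\rho$. The conformal exponents $p=n/k$, $q=n/l$ give the following consequence.

\begin{corollary}\label{corollary:systolic}
For $k,l\geq2$ and $\varepsilon>0$ there exists a smooth, conformally flat Riemannian metric on $Q_0$ of volume less than $\varepsilon$, in which every set of $\Gamma(A_0)$ has $k$-dimensional measure at least $1$ and every set of $\Gamma(B_0)$ has $l$-dimensional measure at least $1$.
\end{corollary}

For closed Riemannian manifolds, phenomena of this type are known as \textit{systolic freedom}. They go back to Gromov; see Babenko--Katz \cite{BK} for integer coefficients and Freedman \cite{Fre} for coefficients modulo $2$. Those constructions are free to choose the metric. In Theorem \ref{theorem:main} the metric is Euclidean, and only the shape of the cube can vary.

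We adapt an estimate from the work of Ntalampekos \cite{Nta} on sets that are negligible for extremal distances. He moves a curve off a thin set by a generic translation, estimating the bad translations by the Hausdorff measure of the set \cite[Section 3]{Nta}, and he reroutes the curve locally in order to handle larger sets \cite[Section 4]{Nta}. We apply the first operation to cycles, which we also reroute, by means of an error-correcting code. Translations of surfaces also underlie Lohvansuu's proof of \eqref{eq:upper}; it is the rerouting that takes us below the constant $1$.

More precisely, we construct a system of $k$-cycles and a system of $l$-cycles that cross at only $N$ points, such that each system can be rerouted around any $d-1$ of these points. In Section \ref{section:perturbation} we produce from them a cube in which both factors of \eqref{eq:upper} are at most a constant times $\sqrt N/d$. For paths and cuts in a graph, Menger's theorem forces $d^2\leq N$. For $k,l\geq2$ we achieve $N=7^j$ and $d=3^j$ in Section \ref{section:examples}, using an integral form of Steane's quantum code \cite{Ste} and concatenation \cite{KL}. The idea of using quantum codes to build geometric examples is due to Freedman--Hastings \cite{FHa}.

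\subsection{Real chains}
The failure in Theorem \ref{theorem:main} occurs because a surface cannot be counted with a small weight. Let $\Gamma_\R(A)$ be the family of Lipschitz relative cycles $\Sigma=\sum_jt_j\Sigma_j$ with real coefficients that represent in $H_k(Q,A;\R)$ a generator of the integral homology. Here $\rho$ is admissible if
\[
\sum_j|t_j|\int(\rho\circ\Sigma_j)\,J\Sigma_j\geq1
\]
for all such cycles, where $J\Sigma_j$ is the $k$-dimensional Jacobian of the simplex $\Sigma_j$. We define $\Gamma_\R(B)$ analogously.

\begin{theorem}\label{theorem:real}
For all $k,l\geq1$, every smooth cube satisfies
\[
(\md_p\Gamma_\R(A))^{1/p}\,(\md_q\Gamma_\R(B))^{1/q}\geq\binom nk^{-1}.
\]
\end{theorem}

The proof, which is again an average over translations, is given in Section \ref{section:real}.

\subsection{Open problems}
Two related questions are not settled here.

\begin{question}
What is the best constant in Theorem \ref{theorem:real} when $k,l\geq2$?
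\end{question}

\begin{question}
Does Theorem \ref{theorem:main} hold for embedded copies of $S^k\times[-1,1]^l$ in $\R^n$, with $A=\emptyset$ and $B$ equal to the whole boundary?
\end{question}

Our construction deforms both $A$ and $B$, so it does not apply to the second question.

\section{Preliminaries}

\subsection{Notation}
We write $m_n$ for Lebesgue measure, $\chi_E$ for the characteristic function of $E$, and $|\cdot|_\infty$ for the maximum norm. The Hausdorff measure $\h^j$ is normalized to agree with $m_j$ on $\R^j$. We set $[N]=\{1,\dots,N\}$. Translates of $\R^k\times\{0\}$ are called \textit{horizontal} and translates of $\{0\}\times\R^l$ are called \textit{vertical}. All isotopies are smooth and start at the identity.

\subsection{Spanning cycles}
In Sections 2--4, a \textit{$k$-cycle} is an integer combination $\sigma$ of finitely many oriented convex $k$-dimensional polyhedra, possibly unbounded, such that $\partial\sigma=0$. Its support $|\sigma|$ is computed after subdivision and cancellation. The cycle has a Poincar\'e dual class
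\[
\xi_\sigma\in H^l(\R^n,\R^n\setminus|\sigma|;\Z),
\]
whose value on a relative $l$-cycle transverse to $\sigma$ is the algebraic intersection number.

We call $\sigma$ \textit{spanning} if $|\sigma|\cap B_0=\emptyset$ and its intersection number with the discs $\{x\}\times[-T,T]^l$, $x\in[-T,T]^k$, is $\pm1$. Equivalently, $\xi_\sigma$ restricts to a generator of $H^l(Q_0,B_0;\Z)$. Spanning $l$-cycles are defined symmetrically, using $A_0$ and horizontal discs. The next lemma holds for them as well, with the roles of $A$ and $B$ exchanged.

\begin{lemma}\label{lemma:intersection}
Let $\sigma$ be a spanning $k$-cycle, $v\in\R^n$, and $g_t$, $0\leq t\leq1$, be an isotopy of $\R^n$. Suppose that
\[
B_0\cap(|\sigma|+tv)=\emptyset\quad\textrm{and}\quad g_t(B_0)\cap(|\sigma|+v)=\emptyset
\]
for all $t\in[0,1]$. Let $(Q,A,B)$ be the image of $(Q_0,A_0,B_0)$ under $g_1$. Then $|\sigma|+v$ meets every set $S\in\Gamma(B)$.
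\end{lemma}

\begin{proof}
The maps $z\mapsto z-tv$, followed by the maps $z\mapsto g_t(z)-v$, form a homotopy of maps of pairs $(Q_0,B_0)\to(\R^n,\R^n\setminus|\sigma|)$. It joins the inclusion to $g_1-v$. Hence the translation $z\mapsto z-v$ pulls $\xi_\sigma$ back to a generator $\xi$ of $H^l(Q,B;\Z)$. Evaluation of $\xi$ is an isomorphism $H_l(Q,B;G)\to G$ for every $G$.

If a compact set $S\subset Q$ avoids $|\sigma|+v$, then $\xi$ restricts to zero on $(S,S\cap B)$. Thus the image of $H_l(S,S\cap B;G)$ in $H_l(Q,B;G)$ is zero for every $G$, and $S\notin\Gamma(B)$.
\end{proof}

\subsection{Isotopies}
The following elementary lemma allows us to push the boundary of a cube through almost all of an open set.

\begin{lemma}\label{lemma:isotopy}
Let $L,O\subset\R^n$ be open sets such that $L$ is bounded and every component of $L$ meets $O$. For each $\delta>0$ there exists an isotopy $g_t$, compactly supported in $L$, with $m_n(L\setminus g_1(O))<\delta$.
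\end{lemma}

\begin{proof}
By the Vitali covering theorem, there are disjoint closed balls $D_1,\dots,D_m\subset L$ whose union covers $L$ up to measure less than $\delta$. Since $n\geq2$, removing finitely many points does not disconnect a component of $L$. We may therefore move the centers of the balls into $O$, one at a time, by an isotopy compactly supported in $L$.

The final map of this isotopy sends a small ball around each center into $O$. We precede it by radial contractions of the balls $D_j$, supported in slightly larger disjoint balls in $L$. This gives an isotopy $h_t$ with $h_1(D_j)\subset O$ for all $j$. The isotopy $g_t=h_t^{-1}$ has the required property.
\end{proof}

\section{Perturbations of cycles}\label{section:perturbation}

We first isolate the rerouting property that we need. A \textit{box} will be a set of the form $R=(-r,r)^k\times(-s,s)^l$, where $r,s>0$.

\begin{definition}\label{definition:configuration}
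Let $P$ and $P^*$ be finite unions of closed convex polyhedra in $\R^n$, of dimensions at most $k$ and $l$, respectively. They form an \textit{$(N,d)$-configuration} if the following conditions hold for some $T>1$ and $\kappa>0$.
\begin{enumerate}[\upshape(C1)]
\item\label{c1} $P\subset\R^k\times[-T+1,T-1]^l$ and $P^*\subset[-T+1,T-1]^k\times\R^l$.
\item\label{c2} $P\cap P^*$ consists of $N$ points $z_1,\dots,z_N$. The sets $K_i=z_i+(-\kappa,\kappa)^n$ are disjoint. In $K_i$, the set $P$ agrees with the horizontal plane through $z_i$, and $P^*$ agrees with the vertical plane through $z_i$.
\item\label{c3} For each box $R$ with $r,s<\kappa/4$, all path components of the sets
\[
P_R=P\setminus\bigcup_{i}(z_i+3R)\quad\textrm{and}\quad P_R^*=P^*\setminus\bigcup_i(z_i+3R)
\]
are unbounded.
\item\label{c4} For each $J\subset[N]$ with $\#J<d$ there exist a spanning $k$-cycle $\sigma_J$ and a spanning $l$-cycle $\tau_J$ with
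\[
|\sigma_J|\subset P\setminus\bigcup_{i\in J}K_i\quad\textrm{and}\quad|\tau_J|\subset P^*\setminus\bigcup_{i\in J}K_i.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Main criterion]\label{theorem:criterion}
Suppose that an $(N,d)$-configuration exists. Then for each $p\in(1,\infty)$ and $\varepsilon>0$ there exist a smooth cube $(Q,A,B)$ and bounded upper semicontinuous functions $\rho_A$ and $\rho_B$, admissible for $\Gamma(A)$ and $\Gamma(B)$, respectively, such that
\[
\|\rho_A\|_{L^p}\leq4^n\frac{\sqrt N}{d}+\varepsilon\quad\textrm{and}\quad\|\rho_B\|_{L^q}\leq4^n\frac{\sqrt N}{d}+\varepsilon .
\]
\end{theorem}

We will use the following counterpart, for planes, of the estimate for translates of a curve in \cite[Lemma 3.12]{Nta}. The same statement holds with $k$ and $l$ exchanged.

\begin{lemma}\label{lemma:translation}
Let $\Pi$ be an affine $k$-plane, $R$ be a box, and $E\subset\R^n$ be any set. The set of $v\in R$ with $(\Pi+v)\cap E\neq\emptyset$ has outer measure at most
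\[
\h^l(E)\cdot\sup_{z\in\R^n}\h^k(R\cap(\Pi+z)).
\]
The supremum is finite, and it equals $(2r)^k$ if $\Pi$ is horizontal.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the $l$-dimensional subspace perpendicular to $\Pi$. If $\Pi+v$ meets $E$, then $\pi(v)$ belongs to $\pi(E)-\pi(\Pi)$, which is a translate of $\pi(E)$. Since $\pi$ is $1$-Lipschitz, this set is contained in a Borel set of $l$-dimensional measure at most $\h^l(E)$. The claim follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
The proof has four steps.

\smallskip
\noindent\textbf{Choice of the translations.}
We fix a box $R$ with $r,s<\min\{1,\kappa/4\}$ and
\begin{equation}\label{eq:ratio}
(2r)^{k/q}(2s)^{-l/p}=N^{1/2-1/q}=N^{1/p-1/2}.
\end{equation}
This relation allows $r$ and $s$ to be arbitrarily small. If they are small enough, then
\begin{equation}\label{eq:separation}
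(P_R+R)\cap(P^*+R)=\emptyset\quad\textrm{and}\quad(P^*_R+R)\cap(P+R)=\emptyset .
\end{equation}
Indeed, suppose that $z\in P$, $z^*\in P^*$, and $z-z^*\in2R$. By \ref{c1}, both points lie in a fixed compact set. Hence, if $R$ is small, \ref{c2} implies that they lie in the same set $K_i$. Then $z=z_i+(x,0)$ and $z^*=z_i+(0,y)$ with $|x|_\infty<2r$ and $|y|_\infty<2s$. Thus $z\notin P_R$ and $z^*\notin P_R^*$, which proves \eqref{eq:separation}. By \ref{c1} we also have
\begin{equation}\label{eq:sides}
(P+R)\cap B_0=\emptyset\quad\textrm{and}\quad(P^*+R)\cap A_0=\emptyset.
\end{equation}

\smallskip
\noindent\textbf{Construction of the cube.}
Let $Z=(-T-1,T+1)^n$ and define
\[
L=(P_R+R)\cap Z\quad\textrm{and}\quad L^*=(P_R^*+R)\cap Z.
\]
These sets are open, and they are disjoint by \eqref{eq:separation}. Each is a finite union of convex sets, so its boundary has measure zero.

Every component of $L$ meets $O=\R^n\setminus Q_0$. To see this, let $z\in L\cap Q_0$, so that $z\in P_R+v$ for some $v\in R$. By \ref{c3}, a path in $P_R+v$ joins $z$ to the complement of $Z$. This path leaves $Q_0$ before it leaves $Z$. The same argument applies to $L^*$.

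Let $\delta>0$. We apply Lemma \ref{lemma:isotopy} to $L$ and to $L^*$, and compose the two isotopies. We obtain an isotopy $g_t$ that preserves each of the sets $L$ and $L^*$ and fixes all other points. The image $(Q,A,B)$ of $(Q_0,A_0,B_0)$ under $g_1$ is a smooth cube with $Q\subset Z$. Since $Q$ is the complement of $g_1(O)$, we have
\begin{equation}\label{eq:small}
m_n(Q\cap\overline L)<\delta\quad\textrm{and}\quad m_n(Q\cap\overline{L^*})<\delta.
\end{equation}

By \eqref{eq:sides}, $B_0$ does not meet $L$, so $g_t(B_0)\subset B_0\cup L^*$. By \eqref{eq:separation} and \eqref{eq:sides}, the set $B_0\cup L^*$ is disjoint from $P+R$. Lemma \ref{lemma:intersection} now gives
\begin{equation}\label{eq:meet}
(|\sigma_J|+v)\cap S\neq\emptyset\quad\textrm{whenever $S\in\Gamma(B)$, $v\in R$, and $\#J<d$.}
\end{equation}
Symmetrically, $|\tau_J|+v$ meets every set of $\Gamma(A)$.

\smallskip
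\noindent\textbf{Rerouting and averaging.}
Let $\Delta_i=P\cap(z_i+3R)$, which is a horizontal disc in $K_i$. Let $E_i$ be the closure of $z_i+4R$; these sets are pairwise disjoint. We fix $S\in\Gamma(B)$ and define
\[
F=\{v\in R:(P_R+v)\cap S\neq\emptyset\}\quad\textrm{and}\quad F_i=\{v\in R:(\Delta_i+v)\cap S\neq\emptyset\}.
\]
The sets $F$ and $F_i$ are $\sigma$-compact. We claim that
\begin{equation}\label{eq:dichotomy}
1\leq\chi_F(v)+\frac1d\sum_{i=1}^N\chi_{F_i}(v)\quad\textrm{for all $v\in R$.}
\end{equation}
Otherwise, there is $v\notin F$ such that $J=\{i:v\in F_i\}$ has fewer than $d$ elements. By \ref{c4},
\[
|\sigma_J|\subset P_R\cup\bigcup_{i\notin J}\Delta_i .
\]
Thus $|\sigma_J|+v$ avoids $S$, which contradicts \eqref{eq:meet}.

For $v\in R$ we have $\Delta_i+v\subset E_i$, and $(P_R+v)\cap S\subset L$ because $S\subset Z$. The set $P$ is contained in finitely many $k$-planes. Hence Lemma \ref{lemma:translation} gives
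\[
m_n(F_i)\leq(2r)^k\,\h^l(S\cap E_i)\quad\textrm{and}\quad m_n(F)\leq M\,m_n(R)\,\h^l(S\cap L),
\]
where $M$ depends only on the configuration and on $R$. In particular, $M$ does not depend on $\delta$. We integrate \eqref{eq:dichotomy} over $R$ and divide by $m_n(R)=(2r)^k(2s)^l$. This shows that
\[
\rho_B=M\chi_{Q\cap\overline L}+\frac1{d\,(2s)^l}\sum_{i=1}^N\chi_{E_i}
\]
is admissible for $\Gamma(B)$. The same argument for the cycles $\tau_J$ shows, after increasing $M$ if necessary, that
\[
\rho_A=M\chi_{Q\cap\overline{L^*}}+\frac1{d\,(2r)^k}\sum_{i=1}^N\chi_{E_i}
\]
is admissible for $\Gamma(A)$. Both functions are bounded and upper semicontinuous.

\smallskip
\noindent\textbf{Completion of the proof.}
We have $m_n(E_i)=4^n(2r)^k(2s)^l$. By \eqref{eq:small} and \eqref{eq:ratio},
\begin{align*}
\|\rho_B\|_{L^q}&\leq M\delta^{1/q}+\frac{(4^nN)^{1/q}}d\,(2r)^{k/q}(2s)^{-l/p}\leq M\delta^{1/q}+4^n\frac{\sqrt N}d,\\
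\|\rho_A\|_{L^p}&\leq M\delta^{1/p}+\frac{(4^nN)^{1/p}}d\,(2r)^{-k/q}(2s)^{l/p}\leq M\delta^{1/p}+4^n\frac{\sqrt N}d .
\end{align*}
It remains to choose $\delta$ sufficiently small.
\end{proof}

\section{Examples of configurations}\label{section:examples}

The purpose of this section is to prove the following statement.

\begin{prop}\label{prop:configuration}
If $k,l\geq2$, then there exists a $(7^j,3^j)$-configuration for every integer $j\geq0$.
\end{prop}

We first solve the combinatorial problem and then realize the solution by polyhedra.

\subsection{An integral code}
Modulo $2$, the construction below is the concatenated Steane code. We work over $\Z$, which is what allows arbitrary coefficients in Theorem \ref{theorem:main}.

\begin{lemma}\label{lemma:code}
Let $j\geq0$, $N=7^j$, and $d=3^j$. There exist a family $\mathcal A$ of subsets of $[N]$, with $[N]\in\mathcal A$, and a set $\mathcal U\subset\Z^N$ with the following properties.
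\begin{enumerate}[\upshape(i)]
\item\label{code:i} $\sum_{i\in\alpha}u_i=1$ for all $\alpha\in\mathcal A$ and $u\in\mathcal U$.
\item\label{code:ii} If $J\subset[N]$ and $\#J<d$, then some $u\in\mathcal U$ vanishes on $J$.
\item\label{code:iii} If $J\subset[N]$ and $\#J<d$, then there are integers $c_\alpha$, $\alpha\in\mathcal A$, such that $\sum_\alpha c_\alpha=1$ and $\sum_\alpha c_\alpha\chi_\alpha$ vanishes on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ we take $\mathcal A=\{\{1\}\}$ and $\mathcal U=\{1\}$. Suppose that $\mathcal A$ and $\mathcal U$ have been constructed for some $j$.

Let $H=\{0,1\}^3\setminus\{0\}$, which has seven elements, and write $|t|=t_1+t_2+t_3$. Consider the sets of affine functions
\[
\mathcal F=\{1,\,1-t_1,\,1-t_2,\,1-t_3\}\quad\textrm{and}\quad\mathcal G=\mathcal F\cup\{1-t_a-t_b:a\neq b\}.
\]
Every $h\in\mathcal G$ is an integer combination of elements of $\mathcal F$ with coefficients of sum $1$, since $1-t_a-t_b=(1-t_a)+(1-t_b)-1$. A polynomial of degree at most $2$ has alternating sum zero on $\{0,1\}^3$. Therefore
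\begin{equation}\label{eq:pairing}
\sum_{t\in H}(-1)^{|t|+1}f(t)h(t)=f(0)h(0)=1\quad\textrm{for $f\in\mathcal F$, $h\in\mathcal G$.}
\end{equation}

Any two points $t,t'\in H$ are common zeros of some $h\in\mathcal G$. If $t_a=t'_a=1$ for some $a$, we use the function $1-t_a$. Otherwise we choose $a,b$ with $t_a=1$ and $t'_b=1$. Then $t_b=t_a'=0$, and we use the function $1-t_a-t_b$.

The new index set is $H\times[N]$. Let $\mathcal A'$ consist of the sets with characteristic functions
\[
(t,i)\mapsto f(t)\chi_{\alpha^t}(i),\quad\textrm{where $f\in\mathcal F$ and $\alpha^t\in\mathcal A$ for $t\in H$.}
\]
The whole index set belongs to $\mathcal A'$. Let $\mathcal U'$ consist of the vectors
\[
(t,i)\mapsto(-1)^{|t|+1}h(t)u^t_i,\quad\textrm{where $h\in\mathcal G$ and $u^t\in\mathcal U$ for $t\in H$.}
\]
Property \ref{code:i} follows by summing first over $i$ and then using \eqref{eq:pairing}.

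Let $J\subset H\times[N]$ with $\#J<3d$, and set $J_t=\{i:(t,i)\in J\}$. There are at most two points $t$ with $\#J_t\geq d$. Choose $h\in\mathcal G$ that vanishes at these points. For every other $t$, choose $u^t$ and $(c^t_\alpha)$ as in \ref{code:ii} and \ref{code:iii} for the set $J_t$. For the exceptional $t$, make these choices for the empty set. The resulting vector of $\mathcal U'$ vanishes on $J$, which proves \ref{code:ii}.

The function $(t,i)\mapsto h(t)\sum_\alpha c^t_\alpha\chi_\alpha(i)$ also vanishes on $J$. Write $h=\sum_{f\in\mathcal F}b_ff$ with integers $b_f$ of sum $1$. Then this function equals
\[
\sum_{f\in\mathcal F}\ \sum_{(\alpha^{t'})\in\mathcal A^H}\Big(b_f\prod_{t'\in H}c^{t'}_{\alpha^{t'}}\Big)f(t)\chi_{\alpha^t}(i).
\]
The coefficients in parentheses are integers of sum $1$. This proves \ref{code:iii}.
\end{proof}

\subsection{Realization by polyhedra}

\begin{proof}[Proof of Proposition \ref{prop:configuration}]
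Let $N$, $d$, $\mathcal A$, and $\mathcal U$ be as in Lemma \ref{lemma:code}. By property \ref{code:i}, the sets $\alpha\in\mathcal A$ are non-empty. For $i\in[N]$ we set
\[
a_i=(10i,0,\dots,0)\in\R^k\quad\textrm{and}\quad z_i=(a_i,0)\in\R^n.
\]
Since $l\geq2$, we can choose distinct points $w_\alpha\in\R^l$, $\alpha\in\mathcal A$, with first coordinate $1$. The segments $[0,w_\alpha]$ meet only at $0$. Let $W_\alpha\subset\R^l$ be pairwise disjoint closed coordinate cubes centered at $w_\alpha$, of side length at most $1/2$, such that $W_\alpha\cap[0,w_\beta]=\emptyset$ for $\beta\neq\alpha$.

\smallskip
\noindent\textbf{The set $P$.}
For $\alpha\in\mathcal A$ define the piecewise linear function
\[
\psi_\alpha(x)=\min\Big\{1,\ \max\Big\{0,\ \min_{i\in\alpha}|x-a_i|_\infty-1\Big\}\Big\},\quad x\in\R^k.
\]
Let $G_\alpha$ be the graph of $x\mapsto\psi_\alpha(x)w_\alpha$, oriented by the projection to $\R^k$. We set $P=\bigcup_\alpha G_\alpha$. Over the cube $\{|x-a_i|_\infty\leq1\}$, the graph $G_\alpha$ lies at height $0$ if $i\in\alpha$ and at height $w_\alpha$ if $i\notin\alpha$.

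\smallskip
\noindent\textbf{The set $P^*$.}
The open set
\[
\Omega_\alpha=\{x\in\R^k:|x-a_i|_\infty>2\textrm{ for all }i\in\alpha\}
\]
is connected, because $k\geq2$. It contains the points $a_i$ with $i\notin\alpha$, and $\psi_\alpha=1$ on $\Omega_\alpha$. Let $\Lambda_\alpha\subset\Omega_\alpha$ be a finite connected polygonal graph that contains these points as vertices. If $\alpha=[N]$, we take $\Lambda_\alpha=\emptyset$. We define
\[
V_i=\{a_i\}\times\Big(\R^l\setminus\bigcup_{\alpha\not\ni i}\inter W_\alpha\Big)\quad\textrm{and}\quad P^*=\bigcup_{i\in[N]}V_i\cup\bigcup_{\alpha\in\mathcal A}(\Lambda_\alpha\times\partial W_\alpha).
\]
We fix $\kappa=1/2$ and choose $T$ so large that $[-T+1,T-1]^k$ contains all $a_i$ and $\Lambda_\alpha$, and $[-T+1,T-1]^l$ contains all $W_\alpha$. Then \ref{c1} holds.

\smallskip
\noindent\textbf{Verification of \ref{c2}.}
The vertical plane through $z_i$ meets $G_\alpha$ at exactly one point. If $i\in\alpha$, this point is $z_i$. If $i\notin\alpha$, it is $(a_i,w_\alpha)$, which has been removed from $V_i$.

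The set $\Lambda_\alpha\times\partial W_\alpha$ avoids $G_\beta$ for $\beta\neq\alpha$, since $G_\beta\subset\R^k\times[0,w_\beta]$. It also avoids $G_\alpha$, since over $\Lambda_\alpha$ that graph lies at height $w_\alpha\notin\partial W_\alpha$. Finally, $z_i\in P$ for all $i$, because $[N]\in\mathcal A$. Hence $P\cap P^*=\{z_1,\dots,z_N\}$. The first coordinate of every point of $W_\alpha$ is at least $3/4$, so $P$ and $P^*$ have the required form in each $K_i$.

\smallskip
\noindent\textbf{Verification of \ref{c3}.}
The set $G_\alpha\cap P_R$ is a graph over the complement in $\R^k$ of finitely many open cubes with disjoint closures. Since $k\geq2$, it is path connected and unbounded. In the same way, $V_i\cap P_R^*$ is path connected and unbounded, since $l\geq2$. Each non-empty set $\Lambda_\alpha\times\partial W_\alpha$ is path connected, is contained in $P_R^*$, and meets $V_i$ for $i\notin\alpha$.

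\smallskip
\noindent\textbf{Verification of \ref{c4}.}
Let $\#J<d$, and take $(c_\alpha)$ and $u$ from Lemma \ref{lemma:code}. We set
\[
\sigma_J=\sum_{\alpha\in\mathcal A}c_\alpha G_\alpha .
\]
Each graph meets a generic vertical disc of $Q_0$ once, with the same sign. Since $\sum_\alpha c_\alpha=1$, the cycle $\sigma_J$ is spanning. Its multiplicity on $P\cap K_i$ is $\sum_\alpha c_\alpha\chi_\alpha(i)$, which vanishes for $i\in J$.

For the second cycle, we apply Lemma \ref{lemma:code} \ref{code:i} to $[N]$ and to $\alpha$. This gives
\[
\sum_{i\in[N]}u_i=1\quad\textrm{and}\quad\sum_{i\notin\alpha}u_i=0 .
\]
Since $\Lambda_\alpha$ is connected, it carries an integer $1$-chain $\lambda_\alpha$ with $\partial\lambda_\alpha=\sum_{i\notin\alpha}u_i[a_i]$. We define
\[
\tau_J=\sum_{i}u_i\,(\{a_i\}\times\R^l)-\sum_\alpha\partial(\lambda_\alpha\times W_\alpha)=\sum_iu_iV_i+\sum_\alpha\lambda_\alpha\times\partial W_\alpha .
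\]
The first expression shows that $\tau_J$ is a cycle. The second shows that $|\tau_J|\subset P^*$ and that the multiplicity on $P^*\cap K_i$ is $u_i$, which vanishes for $i\in J$. A horizontal disc of $Q_0$ at a height outside all cubes $W_\alpha$ has intersection number $\pm\sum_iu_i=\pm1$ with $\tau_J$. Thus $\tau_J$ is spanning.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Proposition \ref{prop:configuration}, Theorem \ref{theorem:criterion} applies with $\sqrt N/d=(\sqrt7/3)^j$. This tends to $0$ as $j\to\infty$, so $\|\rho_A\|_{L^p}$ and $\|\rho_B\|_{L^q}$ can both be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:systolic}]
Take $p=n/k$ and $q=n/l$ in the preceding proof, and arrange that $\int\rho_A^p+\int\rho_B^q<\varepsilon$. The function $\max\{\rho_A^{1/k},\rho_B^{1/l}\}$ is bounded and upper semicontinuous. Hence it has a smooth positive majorant $\lambda$ on $Q$ with $\int_Q\lambda^n<\varepsilon$.

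In the metric $\lambda^2|dz|^2$, a set $S\in\Gamma(A)$ has $k$-dimensional measure
\[
\int_S\lambda^k\,d\h^k\geq\int_S\rho_A\,d\h^k\geq1,
\]
and the same holds for $\Gamma(B)$ in dimension $l$. We pull this metric back to $Q_0$.
\end{proof}

\section{Duality for real chains}\label{section:real}

In this section $(Q,A,B)$ is a smooth cube, given by a diffeomorphism $g$ with $T=1$, and $Q$ is oriented by $g$. Norms of differential forms are Euclidean, and $L^p$-norms are taken over $Q$.

Let $\mathcal E_A$ be the space of smooth closed $k$-forms defined near $Q$ that vanish near $A$. Let $\mathcal E_B$ be the corresponding space of $l$-forms that vanish near $B$. Choose smooth functions $\varphi$ and $\psi$ of integral $1$, compactly supported in $(-1,1)^k$ and $(-1,1)^l$. We set
\[
\omega_0=(g^{-1})^*(\varphi(x)\,dx)\in\mathcal E_A\quad\textrm{and}\quad\eta_0=(g^{-1})^*(\psi(y)\,dy)\in\mathcal E_B .
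\]
Then $\int_Q\omega_0\wedge\eta_0=1$, and the class of a relative cycle $\Sigma$ in $H_k(Q,A;\R)\cong\R$ is $\int_\Sigma\omega_0$. Define
\begin{align*}
a&=\inf\Big\{\|\omega\|_{L^p}:\omega\in\mathcal E_A,\ \int_Q\omega\wedge\eta_0=1\Big\},\\
b&=\inf\Big\{\|\eta\|_{L^q}:\eta\in\mathcal E_B,\ \int_Q\omega_0\wedge\eta=1\Big\}.
\end{align*}
Both numbers are finite, and they are positive by H\"older's inequality.

The first lemma is a form of the duality in \cite{KP}. We include the short proof for smooth cubes.

\begin{lemma}\label{lemma:forms}
We have $ab\leq1$.
\end{lemma}

\begin{proof}
The functional $\eta\mapsto\int_Q\omega_0\wedge\eta$ on $\mathcal E_B\subset L^q$ has norm $1/b$. By the Hahn--Banach theorem, there is a $k$-form $\omega$ with $\|\omega\|_{L^p}=1/b$ and
\[
\int_Q\omega\wedge\eta=\int_Q\omega_0\wedge\eta\quad\textrm{for all $\eta\in\mathcal E_B$.}
\]
If $\theta$ is a smooth $(l-1)$-form that vanishes near $B$, then Stokes' theorem gives $\int_Q\omega_0\wedge d\theta=0$, so $\int_Q\omega\wedge d\theta=0$. Hence $g^*\omega$, extended by zero outside $Q_0$, is weakly closed in $\R^k\times(-1,1)^l$.

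We pull this form back by $(x,y)\mapsto((1+t)x,y/(1+t))$, where $t>0$, and mollify at a scale much smaller than $t$. The result is smooth and closed near $Q_0$, and it vanishes near $A_0$. Transporting it to $Q$, we obtain forms $\omega_t\in\mathcal E_A$ with $\omega_t\to\omega$ in $L^p$ as $t\to0$. Since $\int_Q\omega_t\wedge\eta_0\to1$, we conclude that $a\leq1/b$.
\end{proof}

The second lemma averages the admissibility inequality over translations, as in the proof of \cite[Theorem 3.4]{Nta}. What we translate here is a cubical grid, a device that goes back to Federer--Fleming \cite{FF}.

\begin{lemma}\label{lemma:grid}
If $\rho$ is admissible for $\Gamma_\R(A)$, then $\binom nk^{1/2}\,b\,\|\rho\|_{L^p}\geq1$.
\end{lemma}

\begin{proof}
We may assume that $\rho\in L^p(Q)$ and that $\rho=0$ outside $Q$. Let $\eta=\sum_I\eta_I\,dz^I\in\mathcal E_B$ satisfy $\int_Q\omega_0\wedge\eta=1$. For small $\delta>0$ and $v\in[0,\delta]^n$, consider the cubical grid with vertices $\delta\Z^n+v$.

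For a $k$-cell $e$ of the grid, let $e^*$ be the perpendicular $l$-cell of side $\delta$ with the same center. We orient it so that $e\times e^*$ is positive. Define
\[
\Sigma_v=\sum_{e}\Big(\int_{e^*}\eta\Big)\,(e\cap Q),
\]
where the sum is over the $k$-cells that meet $Q$. By Sard's theorem, for a.e.\ $v$ all cells of the grid are transverse to all faces of $Q$. The sets $e\cap Q$ are then manifolds with corners that admit compatible smooth triangulations, so $\Sigma_v$ is a Lipschitz chain.

The coefficient in $\partial\Sigma_v$ of a $(k-1)$-cell is, up to sign, the integral of $\eta$ over the boundary of the dual $(l+1)$-cell. It vanishes because $\eta$ is closed. Moreover, for small $\delta$, the cells that meet $B$ have coefficient zero. Thus $\partial\Sigma_v$ lies in $A$. The class of $\Sigma_v$ is
\[
c_v=\sum_e\int_{e\cap Q}\omega_0\int_{e^*}\eta .
\]
This is a Riemann sum for $\int_Q\omega_0\wedge\eta$, so $c_v\to1$ as $\delta\to0$, uniformly in $v$.

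For $z\in e$ we have $|\int_{e^*}\eta|\leq\delta^l(|\eta_I(z)|+C\delta)$, where $I$ is the set of directions of $e^*$ and $C$ depends only on $\eta$. The admissibility of $\rho$, applied to $\Sigma_v/c_v$, gives
\[
c_v\leq\sum_I\delta^l\sum_{e\perp I}\int_e\rho\,(|\eta_I|+C\delta)\,d\h^k\quad\textrm{for a.e.\ $v$.}
\]
Here $e\perp I$ means that $e^*$ has directions $I$. For a Borel function $F\geq0$, the average of $\delta^l\sum_{e\perp I}\int_eF\,d\h^k$ over $v\in[0,\delta]^n$ equals $\int F\,dm_n$, by Fubini's theorem. Averaging and then letting $\delta\to0$, we obtain
\[
1\leq\int_Q\rho\sum_I|\eta_I|\leq\binom nk^{1/2}\|\rho\|_{L^p}\|\eta\|_{L^q}.
\]
We finish by taking the infimum over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:real}]
Lemma \ref{lemma:grid} and its symmetric version give
\[
(\md_p\Gamma_\R(A))^{1/p}\geq\binom nk^{-1/2}\frac1b\quad\textrm{and}\quad(\md_q\Gamma_\R(B))^{1/q}\geq\binom nk^{-1/2}\frac1a .
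\]
We multiply these inequalities and apply Lemma \ref{lemma:forms}.
\end{proof}

\end{document}
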